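\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Wormholes without exotic matter in action-dependent Lagrangian theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotically flat traversable wormholes found so far in action-dependent Lagrangian theories violate the null energy condition. We show that the original theory, with a strictly constant four-vector $\lambda_\mu$, admits such wormholes in vacuum. The restriction $\lambda_\mu=(0,0,\lambda_\theta,0)$, which forced the violation, comes from imposing the non-covariant field equations in polar coordinates. For a constant $\lambda_\mu$ with a nonzero time component, we find in closed form all static, spherically symmetric, asymptotically flat wormholes that are empty or threaded by a magnetic field. They are geodesically complete and obey the null, weak, strong and dominant energy conditions everywhere. The magnetic ones can have positive mass at both ends. Without assuming spherical symmetry, we prove that in vacuum the redshift factor between the two ends is at least $e^{\pi}$, and that this value is attained. We also solve the vacuum equations for a radial four-vector, and show that in the covariant version of the theory no four-vector can sustain a spherical wormhole without exotic matter.
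\end{abstract}

\maketitle

\section{Introduction}

Light rays that cross a wormhole throat are defocused, and in General Relativity (GR) this requires matter that violates the null energy condition (NEC), $T_{\mu\nu}k^\mu k^\nu\geq0$ for null $k^\mu$ \cite{MT,Visser}. In modified gravity the additional geometrical terms may do the defocusing instead \cite{Harko}. It is harder to achieve this on a whole asymptotically flat spacetime than near the throat, as the no-go theorems of scalar-tensor gravity show \cite{BSS,Butcher}. In $f(Q)$ gravity, the freedom in the flat connection has recently been used to satisfy the NEC everywhere \cite{fQ}.

Here we study the problem in the action-dependent theory of Lazo, Paiva, Amaral and Frederico \cite{Lazo}, which has been applied to gravitational waves and to cosmology \cite{Lazo,Carames}. It follows from the Herglotz variational principle for
\be
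\mathcal L=\mathcal R-\lambda_\mu s^\mu+\mathcal L_m ,
\ee
where $s^\mu$ is the action density, $\lambda_\mu$ is a background four-vector, and the curvature scalar $\mathcal R$ is replaced by its first-order ($\Gamma\Gamma$) part before the variation. The field equations are
\be\label{field}
G_{\mu\nu}+K_{\mu\nu}-\tfrac12 g_{\mu\nu}K=8\pi T_{\mu\nu},\qquad
K_{\mu\nu}=\lambda_\alpha\Gamma^\alpha_{\mu\nu}-\tfrac12\left(\lambda_\mu\Gamma^\alpha_{\nu\alpha}+\lambda_\nu\Gamma^\alpha_{\mu\alpha}\right),
\ee
with $K=g^{\mu\nu}K_{\mu\nu}$. They were derived for constant $\lambda_\mu$, and the applications in Ref.~\cite{Lazo} use $\lambda_\mu=(\lambda_0,0,0,0)$.

Fabris, Velten and Wojnar \cite{FVW} imposed Eq.~(\ref{field}) in polar coordinates and concluded that static spherical objects require a purely angular four-vector. Ayuso, Lobo and Mimoso \cite{ALM} carried this analysis over to wormholes. They obtained $\lambda_\mu=(0,0,\lambda(u)\tan\theta,0)$ and $g_{tt}g_{uu}=-1$, where $u$ is the radial coordinate, and built solutions on the Ellis-Bronnikov \cite{Ellis,Bronnikov} and black bounce \cite{SV,BB} geometries. This four-vector is unbounded at the equator. It also drops out of the radial NEC, so all those solutions need exotic matter. A covariant version of the theory was later derived \cite{Paiva,Gaset}. Ayuso and Lazkoz \cite{AL} studied its static wormholes for a radial four-vector, and again found that the traversable ones violate the NEC. The two versions are inequivalent because the Herglotz principle is sensitive to boundary terms \cite{Paiva,Pereira}.

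We show that Eq.~(\ref{field}) has asymptotically flat traversable wormhole solutions with no matter at all, for $\lambda_\mu=(\lambda_0,0,0,0)$ and any constant $\lambda_0\neq0$. Our main result, Eqs.~(\ref{sol})--(\ref{solS}), is the complete list of static spherical vacuum and magnetic wormholes with a constant four-vector that is timelike at infinity. Neither the metric functions nor the stress-energy profile are prescribed by hand.

Section~\ref{S:general} identifies the structure on which Eq.~(\ref{field}) depends and derives the general restrictions, including a redshift bound and a no-go result for the covariant theory. Section~\ref{S:solutions} gives the solutions, and Sec.~\ref{S:concl} discusses their scope. All fields are assumed smooth.

\section{General restrictions on wormhole configurations}\label{S:general}

\subsection{The role of the coordinates}\label{S:coord}

The quantity $K_{\mu\nu}$ is not a tensor, so one must say in which coordinates Eq.~(\ref{field}) holds. Let $\sigma=\ln\sqrt{-g}$ in those coordinates. Since $\Gamma^\alpha_{\mu\alpha}=\partial_\mu\sigma$,
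\be\label{Kgen}
K_{\mu\nu}=\partial_{(\mu}\lambda_{\nu)}-\nabla_{(\mu}\lambda_{\nu)}-\lambda_{(\mu}\partial_{\nu)}\sigma .
\ee
For constant $\lambda_\mu$ the first term vanishes, and Eq.~(\ref{field}) is equivalent to
\be\label{tensor}
R_{\mu\nu}-\nabla_{(\mu}\lambda_{\nu)}-\lambda_{(\mu}\nabla_{\nu)}\sigma
=8\pi\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T\right).
\ee
The function $\sigma$ is unchanged by coordinate transformations of Jacobian $\pm1$. Hence Eq.~(\ref{field}) has the same content in any two charts that are so related and in which $\lambda_\mu$ is constant. We call the charts of such an atlas {\it admissible}. Equation~(\ref{tensor}) can be evaluated in any coordinates, if $\lambda=\lambda_\mu dx^\mu$ is treated as a one-form and $\sigma$ as a scalar.

Conversely, let a metric, a nowhere vanishing closed one-form $\lambda$ and a function $\sigma$ satisfy Eq.~(\ref{tensor}). Locally $\lambda=\lambda_0dx^0$, and we complete $x^0$ to a chart $(x^0,z,x^2,x^3)$ with metric determinant $\bar g$. Replacing $z$ by $x^1=\int e^{-\sigma}\sqrt{-\bar g}\,dz$ gives a chart with $\lambda_\mu=(\lambda_0,0,0,0)$ and $\sqrt{-g}=e^\sigma$. Any two charts built in this way have relative Jacobian $\pm1$.

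Thus, {\it the solutions of Eq.~(\ref{field}) with constant nonzero $\lambda_\mu$ are the triples $(g,\lambda,\sigma)$ that solve Eq.~(\ref{tensor}) with $\lambda$ closed and nowhere zero.} We call a solution static, or spherically symmetric, when all three fields have that symmetry.

If Eq.~(\ref{field}) is imposed in polar coordinates, $\sigma$ contains $\ln\sin\theta$ and is not spherically symmetric. This is the origin of the $\cot\theta$ terms in Refs.~\cite{FVW,ALM}, and of the restrictions found there. Those restrictions belong to that choice of chart.

\subsection{Static and spherically symmetric configurations}

By a choice of radial coordinate, every static spherical metric can be written as
\be\label{metric}
ds^2=-A(u)dt^2+A^{-1}(u)du^2+R^2(u)d\Omega^2 .
\ee
We do not assume that these coordinates are admissible. By an asymptotically flat wormhole we mean a metric (\ref{metric}) with $A,R>0$ for all $u\in\mathbb R$ and
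\be\label{AF}
R\to\infty,\qquad A\to A_\pm\in(0,\infty),\qquad AR'^2\to1,\qquad RA',\ R^2A'',\ RR''\to0
\ee
as $u\to\pm\infty$. Symmetry and $d\lambda=0$ give
\be
\lambda=q\,dt+dh,\qquad h=h(u),\qquad \sigma=\sigma(u),
\ee
with constant $q$. A potential of the form $qt+h(u)$ is familiar from black holes in shift-symmetric scalar-tensor theories \cite{BC}. The independent components of $K_{\mu\nu}$ are then
\be
K_{tt}=\tfrac12AA'h',\quad K_{tu}=\frac q2\left(\frac{A'}{A}-\sigma'\right),\quad
K_{uu}=-h''-\frac{A'h'}{2A}-h'\sigma',\quad K_{\theta\theta}=-ARR'h' .
\ee
In an orthonormal frame the Ricci tensor is diagonal, with
\be
R_{\hat t\hat t}=\frac{(R^2A')'}{2R^2},\qquad R_{\hat\theta\hat\theta}=\frac{1-(ARR')'}{R^2},\qquad R_{\hat t\hat t}+R_{\hat u\hat u}=-\frac{2AR''}{R}.
\ee
For $T^\mu{}_\nu={\rm diag}(-\rho,p_r,p_t,p_t)$, the full set of field equations is therefore
\begin{align}
4\pi(\rho+p_r+2p_t)&=\frac{(e^hR^2A')'}{2e^hR^2},\label{E1}\\
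4\pi(\rho-p_r)&=\frac1{R^2}-\frac{(e^hARR')'}{e^hR^2},\label{E2}\\
8\pi(\rho+p_r)&=-A\left(\frac{2R''}{R}+h''+h'\sigma'\right),\label{E3}\\
0&=q\left(\sigma'-A'/A\right).\label{E4}
\end{align}
The four-vector now appears in $\rho+p_r$, so the flaring-out condition $R''>0$ no longer fixes the sign of this combination.

For $q\neq0$, Eq.~(\ref{E4}) gives $e^\sigma=A$ up to an irrelevant constant factor. Taking $\lambda_0=q$, an admissible chart is
\be\label{chart}
x^0=t+\frac{h(u)}{\lambda_0},\qquad x^1=\int_0^u\frac{R^2}{A}\,du,\qquad x^2=-\cos\theta,\qquad x^3=\phi .
\ee
Indeed $\lambda_\mu=(\lambda_0,0,0,0)$ and $\sqrt{-g}=A$ in these coordinates, which are modelled on Schwarzschild's original ones \cite{Schw}. Rotated copies of the chart have relative Jacobian one and cover the whole spacetime.

\subsection{A redshift bound without spherical symmetry}\label{S:bound}

Consider now any static vacuum solution on $\mathbb R\times\Sigma$ of the form
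\be
ds^2=-e^{2\Phi}dt^2+\gamma_{ij}dz^idz^j,\qquad \lambda=q\,dt+dh,\qquad q\neq0 .
\ee
We assume that $\Sigma$ is connected, has no boundary, and consists of a compact set and two asymptotically Euclidean ends. On these ends $\gamma_{ij}-\delta_{ij}$, $\Phi-\Phi_\pm$ and $h-h_\pm$ tend to zero together with their first two derivatives. We write $[\Phi]=\Phi_+-\Phi_-$, and similarly for other functions.

The $ti$ components of Eq.~(\ref{tensor}) give $d\sigma=2d\Phi$. Put $\xi=\Phi+h$, let $D$ be the connection of $\gamma$, and denote partial derivatives of scalars by subscripts. The other components read
\be
D^2\Phi+D\xi\cdot D\Phi=0,\qquad R^{(\gamma)}_{ij}-D_iD_j\xi=\xi_i\xi_j-h_ih_j .
\ee
In terms of the complete metric $\hat\gamma=e^{2\xi}\gamma$ they become
\be\label{reduced}
\hat\Delta\Phi=0,\qquad \hat R_{ij}=2\xi_i\xi_j-h_ih_j-Y\hat\gamma_{ij},\qquad Y\equiv\hat\Delta\xi=\hat\Delta h .
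\ee
The contracted Bianchi identity gives $dY+Y(4\,d\xi-2\,dh)=0$, so $Ye^{4\xi-2h}$ is constant. It tends to zero at infinity, and hence $\xi$ and $h$ are harmonic.

If $[\xi]=[h]=0$, both functions are constant by the maximum principle and $\hat\gamma$ is Ricci flat. This is impossible: a complete manifold with non-negative Ricci curvature and two ends is the product of a line and a compact manifold \cite{CG}, and so has no Euclidean end. Thus $[\xi]$ and $[h]$ do not both vanish. The harmonic function $[h]\xi-[\xi]h$ has equal limits at the two ends, so it is constant. There is therefore a harmonic function $\varphi$, with limits $0$ and $1$ and values between them, such that $d\xi=[\xi]d\varphi$ and $dh=[h]d\varphi$. It follows that
\be\label{cdef}
\hat R_{ij}=-2c\,\varphi_i\varphi_j,\qquad c=\tfrac12[h]^2-[\xi]^2=[\Phi]^2-\tfrac12\left([h]+2[\Phi]\right)^2 .
\ee

We bound $c$ by a Bochner argument of the kind used for manifolds with two ends in Ref.~\cite{LW}. Let $s=|\hat\nabla\varphi|$. Bochner's formula gives $\frac12\hat\Delta s^2=|\hat\nabla\hat\nabla\varphi|^2-2cs^4$. Harmonic functions in three dimensions satisfy the refined Kato inequality $|\hat\nabla\hat\nabla\varphi|^2\geq\frac32|\hat\nabla s|^2$. Wherever $s>0$, these imply
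\be
\hat\Delta\sqrt s=\tfrac12s^{-3/2}\left(s\hat\Delta s-\tfrac12|\hat\nabla s|^2\right)\geq-cs^2\sqrt s .
\ee
For $0<k<\pi$, the function $w=\cos\left(k\varphi-k/2\right)$ has a positive lower bound and obeys $\hat\Delta w=-k^2s^2w$. The ratio $\sqrt s/w$ tends to zero at both ends, so it attains a positive maximum. At that point
\be
-cs^2\leq\frac{\hat\Delta\sqrt s}{\sqrt s}\leq\frac{\hat\Delta w}{w}=-k^2s^2 .
\ee
Hence $c\geq k^2$ for every $k<\pi$, and Eq.~(\ref{cdef}) gives $[\Phi]^2\geq c\geq\pi^2$.

Thus, {\it every such static vacuum wormhole, whatever its shape and topology, satisfies}
\be\label{bound}
|\Phi_+-\Phi_-|\geq\pi .
\ee
Light crossing it changes frequency by a factor of at least $e^\pi\approx23$. Equality is attained in Sec.~\ref{S:vac}. The Ricci equation in (\ref{cdef}) also governs phantom scalar wormholes in GR, for which Ref.~\cite{Yaz} proves uniqueness under an additional condition on the asymptotic data.

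\subsection{The covariant theory}\label{S:cov}

In the conventions of Ref.~\cite{AL}, the covariant field equations are
\be\label{cov}
G_{\mu\nu}+\Lambda_{\mu\nu}-g_{\mu\nu}\Lambda^\alpha{}_\alpha=8\pi T_{\mu\nu},\qquad \Lambda_{\mu\nu}=\nabla_{(\mu}\lambda_{\nu)}-\lambda_\mu\lambda_\nu .
\ee
Let the metric be spherically symmetric, possibly time dependent, and let $\lambda_\mu$ be arbitrary. Take a radial null geodesic with tangent $k^\mu$, complete in both directions, along which the area radius $R$ is positive. In this subsection a prime is the derivative with respect to its affine parameter.

Set $\ell=\lambda_\mu k^\mu$ and $\Theta=2R'/R-\ell$. Since $R_{\mu\nu}k^\mu k^\nu=-2R''/R$, Eq.~(\ref{cov}) gives
\be\label{Ray}
\Theta'=-8\pi T_{\mu\nu}k^\mu k^\nu-2(R'/R)^2-\ell^2 .
\ee
If the NEC holds, the Cauchy-Schwarz inequality yields $\Theta'\leq-\Theta^2/3$. A nonzero value of $\Theta$ would then make it diverge at a finite affine distance, to the future or to the past. Hence $\Theta\equiv0$, and Eq.~(\ref{Ray}) forces $R$ to be constant.

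Thus, {\it in the covariant theory the NEC fails somewhere on every complete radial light ray joining two asymptotically flat regions, for any four-vector.} This is the focusing argument of Bakry-\'Emery geometry \cite{Case} (see also Refs.~\cite{BSS,Butcher}). It needs neither the staticity nor the radial ansatz of Ref.~\cite{AL}. The argument fails for Eq.~(\ref{tensor}), where the square $\ell^2$ is replaced by $\ell\sigma'$, which has no definite sign.

\section{Specific solutions without exotic matter}\label{S:solutions}

We return to Eq.~(\ref{field}).

\subsection{Constant four-vector with a time component: general solution}\label{S:main}

Let $q\neq0$, and take as the only source the magnetic field $F=Q\sin\theta\,d\theta\wedge d\phi$, with $Q=0$ in vacuum. It satisfies $dF=0$, $\nabla_\mu F^{\mu\nu}=0$ and $\lambda_\mu F^{\mu\nu}=0$. It therefore solves Maxwell's equations with or without the Herglotz friction term. Its stress-energy tensor,
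\be
\rho=-p_r=p_t=\frac{Q^2}{8\pi R^4},
\ee
is conserved and obeys the null, weak, strong and dominant energy conditions.

Suppose that an asymptotically flat wormhole solves Eqs.~(\ref{E1})--(\ref{E4}) with this source. We make no assumption on the behaviour of $h$ at infinity. Equations~(\ref{E3}) and (\ref{E4}) give
\be\label{radial}
(Ah')'=-2AR''/R .
\ee
By (\ref{AF}), $(ARR')'\to1$ and $AR'\to\pm\sqrt{A_\pm}$. Equations~(\ref{E2}) and (\ref{radial}) then imply
\be\label{hfall}
Rh'\to0,\qquad (Ah')'\to0\qquad(u\to\pm\infty).
\ee

Following Bronnikov's use of a harmonic radial coordinate \cite{Bronnikov}, define
\be
dy=\frac{du}{e^hAR^2},\qquad A=e^{2\Phi},\qquad R=e^\beta,\qquad \xi=\Phi+h,\qquad \zeta=\xi+\beta ,
\ee
and let a dot denote $d/dy$. Equations~(\ref{E1}) and (\ref{E2}) become $\ddot\Phi=Q^2e^{2\xi}$ and $\ddot\beta=e^{2\zeta}-Q^2e^{2\xi}$. Equation~(\ref{radial}) becomes $\ddot h+2\ddot\beta=\dot h^2+2\dot\beta(\dot\beta+2\dot\xi)$. The system is thus equivalent to
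\begin{gather}
\ddot\xi=Q^2e^{2\xi}+\ddot h,\qquad \ddot\zeta=e^{2\zeta}+\ddot h,\label{Liou}\\
\ddot h=\dot h^2+2\left(\dot\zeta^2-e^{2\zeta}\right)-2\left(\dot\xi^2-Q^2e^{2\xi}\right).\label{constr}
\end{gather}
Differentiating Eq.~(\ref{constr}) and using Eq.~(\ref{Liou}) gives $d\ddot h/dy=(4\dot\beta+2\dot h)\ddot h$. Hence
\be
\frac{\ddot h}{e^{2h}R^4}=A\left[(Ah')'+Ah'\left(h'+\frac{2R'}{R}\right)\right]
\ee
is constant. It vanishes by (\ref{hfall}), so $\dot h=b$ is constant.

We next show that $h$ has finite limits. We have $(e^h)'=b/(AR^2)$ and $AR^2/u^2\to1$, so $e^h$ converges at both ends. If one limit were zero, then $b\neq0$ and $e^h\sim|b/u|$ there. This would give $|uh'|\to1$, contradicting (\ref{hfall}). Thus $h$ has finite limits, and $y$ ranges over a bounded interval.

Now put $U=e^{-\zeta}$ and $V=e^{-\xi}$, so that $R=V/U$. With $\ddot h=0$, the two brackets in Eq.~(\ref{constr}) are constants, $c_1$ and $c_2$ respectively, and
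\be\label{UV}
\ddot U=c_1U,\quad \dot U^2=1+c_1U^2,\qquad \ddot V=c_2V,\quad \dot V^2=Q^2+c_2V^2,\qquad c_2=c_1+\tfrac12b^2 .
\ee
At both endpoints $V=e^{-h}A^{-1/2}$ has a positive finite limit, so $U\to0$. Since $U>0$ in between, $c_1<0$. Adding a constant to $h$ leaves $\lambda$ unchanged and rescales $y$, and we use this freedom to set $c_1=-1$. After a translation of $y$, we have $U=\cos y$ with $|y|<\pi/2$.

Finally, write $V=aS(y)$ with $S(0)=1$, and set $r=a\tan y$. The proper radial length is $VU^{-2}dy=S\,dr$, and $A$ is a constant multiple of $e^{-2by}S^{-2}$. After rescaling $t$,
\be\label{sol}
ds^2=-\frac{e^{-2by}}{S^2}\,dt^2+S^2\left[dr^2+(r^2+a^2)d\Omega^2\right],\qquad
\lambda=q\,dt+b\,dy,\qquad e^\sigma=-g_{tt},
\ee
where $y=\arctan(r/a)$, $a>0$, and
\be\label{solS}
\ddot S=\left(\tfrac12b^2-1\right)S,\qquad S(0)=1,\qquad S>0\ \text{ on }\left[-\tfrac\pi2,\tfrac\pi2\right],\qquad
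\frac{Q^2}{a^2}=\dot S(0)^2+1-\tfrac12b^2 .
\ee

Conversely, given (\ref{solS}), the functions $U=\cos y$, $V=aS$ and $h=by-\ln a$ satisfy (\ref{UV}), and hence all the field equations. Near each end $y$ and $S$ are smooth functions of $1/r$, and $du=e^{-by}dr$, so (\ref{AF}) holds.

Thus, {\it for a constant four-vector with $q\neq0$, the static, spherically symmetric, asymptotically flat wormholes in vacuum or with a magnetic field are exactly those given by Eqs.~(\ref{sol}) and (\ref{solS}).} The geometry has three parameters, $a$, $b$ and $\dot S(0)$, and does not depend on $q$. Every member of the family has the following properties.

(i) There is exactly one throat, and it flares out. First, $b\neq0$, because no solution of $\ddot S=-S$ is positive on a closed interval of length $\pi$. Next, $\dot\beta=\dot S/S+\tan y$, so $\ddot\beta=b^2/2>0$ wherever $\dot\beta=0$. Every critical point of $R$ is therefore a strict minimum. Since $R\to\infty$ at both ends, there is precisely one.

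(ii) The spacetime has no horizon and is geodesically complete. Indeed, $A$ lies between two positive constants and the spatial metric is complete. Conservation of energy then bounds both the rate of change of $t$ and the spatial speed along any affinely parametrized geodesic, which can therefore be extended indefinitely.

(iii) The four-vector is smooth and bounded, with
\be
\lambda_\mu\lambda^\mu=-q^2e^{2by}S^2+\frac{b^2\cos^4y}{a^2S^2}.
\ee
It is timelike far from the throat, and everywhere if $|q|a$ is large enough.

(iv) Each end approaches the flat background of Ref.~\cite{Lazo}. In the chart (\ref{chart}), put $X=|3x^1|^{1/3}$ and use the Cartesian coordinates $Xn^i$, where $n^i(\theta,\phi)$ is the unit radial vector. The Jacobian is $\pm1$, so the new chart is admissible. In it $\lambda_\mu=(\lambda_0,0,0,0)$, and the metric tends to the constant matrix ${\rm diag}(-A_\pm,A_\pm^{1/3},A_\pm^{1/3},A_\pm^{1/3})$.

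Let $l$ be the proper radial distance. Distant Keplerian orbits measure the masses $M_\pm=\pm\lim R^2\,d\Phi/dl$, while the Arnowitt-Deser-Misner (ADM) masses follow from the $1/r$ term of $S^2$. We find
\be\label{mass}
M_\pm=\mp a\,(\dot S+bS)\big|_{y=\pm\pi/2},\qquad M^{\rm ADM}_\pm=\mp a\,\dot S\big|_{y=\pm\pi/2}.
\ee

\subsubsection{Vacuum wormholes}\label{S:vac}

For $Q=0$, Eq.~(\ref{solS}) gives $S=e^{-my}$ with $m$ an arbitrary real number, so that
\be\label{vac}
ds^2=-e^{2(m-b)y}dt^2+e^{-2my}\left[dr^2+(r^2+a^2)d\Omega^2\right],\qquad b^2=2(1+m^2).
\ee
The simplest case is $m=0$, $b=-\sqrt2$:
\be\label{simple}
ds^2=-e^{2\sqrt2\arctan(r/a)}dt^2+dr^2+(r^2+a^2)d\Omega^2 .
\ee
It can be checked directly. Here $\Phi=\sqrt2\arctan(r/a)$, $\lambda=q\,dt-d\Phi$ and $\sigma=2\Phi$. The $tt$, $\theta\theta$ and $rr$ components of Eq.~(\ref{tensor}) reduce to $(R^2\Phi_r)_r=0$, $(RR_r)_r=1$ and $\Phi_r^2=2R_{rr}/R$. All three hold for $R^2=r^2+a^2$.

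For the family (\ref{vac}), $|[\Phi]|=\pi|m-b|$. The choice $m=-1$, $b=-2$ gives
\be
ds^2=e^{2\arctan(r/a)}\left[-dt^2+dr^2+(r^2+a^2)d\Omega^2\right],
\ee
for which $[\Phi]=\pi$. The bound (\ref{bound}) is therefore sharp. The masses $M_\pm=\pm a(m-b)e^{\mp m\pi/2}$ always have opposite signs, so one mouth attracts and the other repels.

The line elements (\ref{vac}) are conformal to those of Ellis and Bronnikov \cite{Ellis,Bronnikov}, and also occur in the ghost sector of Brans-Dicke theory \cite{Brans,Bronnikov}. What is new is that they solve Eq.~(\ref{field}) with $T_{\mu\nu}=0$ and constant $\lambda_\mu$, and that they exhaust its static spherical vacuum wormholes with $q\neq0$.

\subsubsection{Magnetic wormholes with positive masses}

Take $\dot S(0)=0$ and $b^2=2(1-k^2)$, with $0<k<1$. Then $S=\cos ky$ is positive on $[-\pi/2,\pi/2]$, and
\be\label{mag}
ds^2=-\frac{e^{-2by}}{\cos^2ky}\,dt^2+\cos^2ky\left[dr^2+(r^2+a^2)d\Omega^2\right],\qquad |Q|=ka .
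\ee
The throat is at $r=0$ and has radius $a$. Equation~(\ref{mass}) gives
\be
M_\pm^{\rm ADM}=ak\sin\frac{k\pi}2>0,\qquad M_\pm=a\left(k\sin\frac{k\pi}2\mp b\cos\frac{k\pi}2\right).
\ee
Both $M_\pm$ are positive when $k^2\tan^2(k\pi/2)>2(1-k^2)$. At $k=2/3$ the two sides equal $4/3$ and $10/9$. The left side increases with $k$ and the right side decreases.

Thus, {\it for $2/3\leq k<1$, Eq.~(\ref{mag}) is a traversable wormhole that satisfies all four energy conditions and has positive Keplerian and ADM masses at both ends.} Moreover, $|[\Phi]|=\pi|b|\to0$ as $k\to1$, so a magnetic field also removes the large redshift required in vacuum.

\subsection{Constant radial four-vector}

It remains to consider $q=0$, which we do in vacuum. Now $h'$ has no zeros and Eq.~(\ref{E4}) is trivial. Equation~(\ref{E3}) only determines $\sigma'=-(h''+2R''/R)/h'$. Equation~(\ref{E1}) gives $e^hR^2A'=2v_0$, a constant. By Eq.~(\ref{E2}), the function $v=e^hARR'$ satisfies $v'=e^h$, so it can serve as radial coordinate. Define $W$ and $P$ by
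\be
W=e^{2h}AR^2=(v+v_0)^2+P(v).
\ee
The general solution is then
\be\label{radsol}
ds^2=-A\,dt^2+R^2\left(\frac{dv^2}{W}+d\Omega^2\right),\qquad
\ln A=\int\frac{2v_0\,dv}{W},\qquad \ln R=\int\frac{v\,dv}{W}.
\ee
These relations imply $h_v=P_v/(2W)$. The function $P$ is therefore arbitrary, subject only to $W>0$ and $P_v\neq0$.

Let $P$ be positive and bounded, with a bounded and nowhere vanishing derivative, for instance $P=a^2[2+\tanh(v/a)]$. Then $\ln A$ and $h$ have finite limits as $v\to\pm\infty$, and $R\to\infty$, with a single minimum at $v=0$. Also,
\be
AR'^2=\frac{v^2}{W}\to1,\qquad RA'=\frac{2v_0}{e^hR}\to0,\qquad ARR'h'=\frac{vP_v}{2W}\to0 .
\ee
Equations~(\ref{E1}) and (\ref{E2}) then give the remaining limits in (\ref{AF}). Thus, {\it a constant radial four-vector admits asymptotically flat vacuum wormholes that depend on a free function.} For $v_0=0$ they have no redshift, so the hypothesis $q\neq0$ in Sec.~\ref{S:bound} cannot be dropped.

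\subsection{Ellis-Bronnikov and black bounce geometries}

Finally, let $\lambda_\mu$ depend on position, as in Ref.~\cite{ALM}. Take any asymptotically flat wormhole (\ref{metric}) and any $\lambda=dh(u)$ with $h'$ positive and bounded. Impose Eq.~(\ref{field}) in the global chart
\be
x^0=f(u)\,t,\qquad x^i=X(u)\,n^i,\qquad f,\,X,\,X'>0 ,
\ee
for which $e^\sigma=R^2/(fX^2X')$. The first term of Eq.~(\ref{Kgen}) now contributes $h_{XX}dX^2+Xh_Xd\Omega^2$. Denote the right-hand sides of Eqs.~(\ref{E1}) and (\ref{E2}) by $E_1$ and $E_2$; both tend to zero at infinity. The field equations become
\begin{gather}
4\pi(\rho+p_r+2p_t)=E_1,\qquad 4\pi(\rho-p_r)=E_2+\frac{Xh'}{X'R^2},\\
8\pi(\rho+p_r)=-A\left(\frac{2R''}{R}+h''+h'\sigma'-X'^2h_{XX}\right).
\end{gather}
Choose a smooth function $E>\max(|E_1|,E_2)$ that tends to zero at infinity, and define $X$ by $X'/X=h'/[R^2(E-E_2)]>0$. Then $4\pi(\rho-p_r)=E>0$ and $8\pi(\rho+p_t)=E_1+E>0$. Since $h'\neq0$, a further quadrature fixes $\sigma$, and hence $f$, so that $8\pi(\rho+p_r)=E_1+E$. This gives $p_r=p_t=p$ and $\rho>|p|$.

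Thus, {\it with a smooth position-dependent four-vector and a suitable chart, every wormhole (\ref{metric})--(\ref{AF}) is supported by a perfect fluid obeying the null, weak and dominant energy conditions.} This covers all the geometries of Ref.~\cite{ALM}. For the Ellis-Bronnikov metric with $A=1$ we have $E_1=0$, so the strong energy condition holds too. The fluid is in general not conserved, and the chart is adapted to the metric. The solutions of Sec.~\ref{S:main} are much more constrained, since their matter is conserved and no function is free.

\section{Conclusions}\label{S:concl}

For constant $\lambda_\mu$, the action-dependent field equations (\ref{field}) depend on the coordinates only through a closed one-form and a volume element. When both share the symmetry of the metric, the restriction to an angular four-vector found in Refs.~\cite{FVW,ALM} disappears, and so does the need for exotic matter. For the four-vector used in cosmology, $\lambda_\mu=(\lambda_0,0,0,0)$ and timelike at infinity, we found all static, spherically symmetric, asymptotically flat vacuum and magnetic wormholes. The vacuum ones obey the sharp bound $|\Phi_+-\Phi_-|\geq\pi$, which holds without spherical symmetry. The magnetic ones can have two positive masses and an arbitrarily small redshift between the ends.

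These existence results concern the original theory of Ref.~\cite{Lazo}. In the covariant theory, no four-vector can replace exotic matter in a spherical wormhole, whether static or evolving. The two versions therefore give opposite answers to the question of whether exotic matter is necessary.

We have not studied stability. The defocusing is supplied by $K_{\mu\nu}$, and $h$ enters the reduced equations (\ref{reduced}) with the sign of a phantom field, so an instability is possible. The static geometry does not depend on $\lambda_0$, but the perturbation equations do, and it would be of interest to determine how the spectrum varies with $\lambda_0a$. We also leave open whether non-spherical vacuum wormholes exist under the hypotheses of Sec.~\ref{S:bound}.

\end{document}
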